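\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\title{Exact vector emission and sharp stability threshold of the Bardeen regular black hole with generalized uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work treats the emission of charged spin-1 particles of mass $m$ from the Bardeen black hole beyond the WKB approximation, with the particles coupled to the monopole field that supports the geometry. We reduce the field equation exactly to radial wave equations and obtain the emission spectrum. We then prove that the field has no growing mode at any black hole mass if and only if $n=1/2$ or $12m^2q^2\ge 6n-1$, where $q$ is the Bardeen parameter and $2n$ is the number of flux quanta. Otherwise the black hole is unstable below a unique critical radius, which we bound on both sides, and the critical temperature vanishes exponentially at the threshold. For $n\geq1$, stability forces the tunneling probability below $e^{-2\pi\sqrt n}$. Finally, we obtain the temperature, entropy and heat capacity to all orders in the generalized uncertainty principle (GUP). There is exactly one second-order transition and no first-order transition between black hole phases. For light bosons the whole branch of positive heat capacity, including the remnant, is dynamically unstable.
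\end{abstract}

\tableofcontents

\section{Introduction}

A black hole has a temperature because quantum fields around it carry a thermal flux to infinity \cite{hawking}. A convenient way to find this temperature is to regard the emission as tunneling through the horizon \cite{parikh,srinivasan}. One inserts a WKB wave function in the field equation, extracts the imaginary part of the action, and compares the resulting probability with $\Gamma=e^{-\omega/T}$. The method has been applied to many fields, including charged vector bosons \cite{li}.

Near the end of evaporation, quantum gravity corrections are often modeled by a GUP \cite{adler,anacleto}. Maluf and Neves \cite{maluf} applied one to a class of regular black holes. Merriam and Sarwar \cite{merriam} computed the leading WKB tunneling probability of $W$ bosons from the Bardeen black hole, corrected the thermodynamics to second order in the GUP parameter, and read off a remnant and a region of local stability from plots. Later studies added quintessence and other uncertainty relations \cite{wu,higher}, or classified the phases topologically \cite{silva}. In these works stability is judged thermodynamically.

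However, the charge of the Bardeen black hole is magnetic \cite{abg}, while Ref.~\cite{merriam} couples the boson to an electrostatic potential. A magnetic field acts on the spin of the boson, through a term that drops out at leading WKB order. For the Reissner--Nordstr\"om black hole this term is known to cause an instability \cite{lnw}, whose outcome is electroweak hair \cite{maldacena,gervalle}. The closest work to ours is that of Ridgway and Weinberg \cite{rw}. They decomposed the field in monopole harmonics, showed that for gyromagnetic ratio two only the lowest multiplet can grow, and computed the critical radius numerically with the metric approximated by the Schwarzschild one. They left the near-extremal case open. That is the case which matters for the Bardeen remnant.

Here we solve this problem for the Bardeen black hole and combine the answer with the GUP thermodynamics. The main result is the necessary and sufficient condition (\ref{main}) for stability at every mass. Its value is the one suggested by the Breitenlohner--Freedman bound \cite{bf} in the extremal throat, and it is a familiar principle that violating this bound signals an instability \cite{durkee,hollands}. We prove both directions in the full exterior. We also bound the critical radius and temperature with explicit constants, uniformly in the charge. To our knowledge these results are new.

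The paper is arranged as follows. Section (2) describes the background and collects some inequalities for the metric. Section (3) gives the exact radial equations and the emission spectrum. Section (4) derives the stability threshold, and extends it to the Hayward and Reissner--Nordstr\"om black holes. Section (5) treats the GUP to all orders and determines which black holes are stable in both senses. We use Planck units.

\section{Bardeen black hole and its monopole field}

The Bardeen metric \cite{bardeen} is
\begin{equation}\label{metric}
ds^2=-B\,dt^2+B^{-1}dr^2+r^2d\Omega^2,\qquad B=1-\frac{2Mr^2}{(r^2+q^2)^{3/2}} .
\end{equation}
As in \cite{maluf,merriam}, we vary $M$ at fixed $q>0$. The outer horizon obeys $r_+\ge r_0=\sqrt2\,q$, with equality for the extremal black hole, and
\begin{equation}\label{MT}
M=\frac{(r_+^2+q^2)^{3/2}}{2r_+^2},\qquad T_H=\frac{a}{4\pi r_+},\qquad a=\frac{r_+^2-2q^2}{r_+^2+q^2}=\frac{d\ln M}{d\ln r_+}\in[0,1).
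\end{equation}
The gauge field is a pure monopole. For a particle of charge $e$,
\begin{equation}
eF=n\sin\theta\,d\theta\wedge d\phi,\qquad A_t=0,
\end{equation}
where $2n$ is an integer by Dirac quantization, which we take to be positive. In the normalization of \cite{abg} one has $n=eq$. We keep $n$ independent, so that the results do not depend on this choice.

Let us introduce the notation
\begin{equation}
\rho=\frac r{r_+},\qquad y=\frac1\rho,\qquad \zeta=1-y^2,\qquad c=\frac{q^2}{r_+^2+q^2}=\frac{1-a}3 .
\end{equation}
Then $B=1-h$, with
\begin{equation}\label{h}
h=\frac{y}{(1-c\zeta)^{3/2}},\qquad 1-h^2=\frac{\zeta\,[\,a+3c^2\zeta(1-c\zeta/3)\,]}{(1-c\zeta)^3}.
\end{equation}
In particular $y\le h\le1$ outside the horizon, and $B$ increases with $r_+$ at fixed $q$ and $\rho$.

Eq.~(\ref{h}) gives $2B\ge1-h^2\ge\zeta(a+3c^2\zeta)$. Since $3c^2\ge(1-2a)/3$, we have the lower bounds
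\begin{equation}\label{low}
B\ge\frac{a\zeta}2,\qquad B\ge\frac{\zeta(\zeta+a)}6 .
\end{equation}
We also need three upper bounds,
\begin{equation}\label{up}
B\le1-y,\qquad B\le\frac{\zeta(\zeta+3a)}{6y^3},\qquad B\le a(\rho-1)+\frac23(\rho-1)^2 .
\end{equation}
The first is $h\ge y$. The second follows from Eq.~(\ref{h}) with $3c^2\le1/3$, $(1-c\zeta)^3\ge y^2$ and $1+h\ge2y$. For the third, put $s=q^2/r_+^2\le1/2$ and use Taylor's theorem with
\begin{equation}
\partial_\rho^2B=\frac h{\rho^2}\left(\frac{15s\rho^2}{(\rho^2+s)^2}-2\right)\le\frac43 .
\end{equation}

\section{Exact emission of charged vector particles}

The $W$ boson equation studied in \cite{li,merriam} reads, in our signature,
\begin{equation}\label{W}
D^\mu(D_\mu W_\nu-D_\nu W_\mu)+ieF_{\nu\mu}W^\mu-m^2W_\nu=0,\qquad D_\mu=\nabla_\mu+ieA_\mu ,
\end{equation}
with $m>0$. The action is quadratic in $W$, so at linear order $W$ does not mix with perturbations of the metric or of $A_\mu$. The charge conjugate field behaves in the same way.

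We first separate the angles, recovering the multiplets of \cite{rw}. Let $I,J$ be indices on the unit sphere, with area form $\epsilon_{IJ}$. The monopole harmonics $Y_j$ \cite{wuyang} form a complete set and satisfy
\begin{equation}\label{Lambda}
-D^ID_IY_j=\Lambda Y_j,\qquad \Lambda=j(j+1)-n^2,\qquad j=n,n+1,\dots
\end{equation}
On a one-form $X_J$ the angular part of Eq.~(\ref{W}) acts through
\begin{equation}
(\mathcal KX)_J=-D^I(D_IX_J-D_JX_I)-in(\epsilon X)_J,\qquad (\epsilon X)_J=\epsilon_{JI}X^I .
\end{equation}
Since $[D_I,D_J]Y=in\epsilon_{IJ}Y$, the operator $\mathcal K$ annihilates gradients. The Ricci identity gives
\begin{equation}\label{weitz}
(\mathcal KX)_J-D_JD^IX_I=-D^ID_IX_J+X_J-2in(\epsilon X)_J .
\end{equation}
If $i\epsilon X=\pm X$, then $[D_I,D_J]X=i(n\mp1)\epsilon_{IJ}X$, so $X$ behaves as a scalar of monopole number $n\mp1$. The operator (\ref{weitz}) therefore has the eigenvalues
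\[
j(j+1)-(n\mp1)^2+1\mp2n=\Lambda,\qquad j\ge|n\mp1| .
\]
The gradients $D_JY_j$ account for one multiplet at each $j\ge n$. Their orthogonal complement consists of divergence-free one-forms $Z_j$ with $\mathcal KZ_j=\Lambda Z_j$. There is one such multiplet for each $j\ge n+1$. If $n\geq1$ there is one more, with $j=n-1$ and $\Lambda=-n$.

From now on a dot denotes $\partial_t$ and a prime denotes the derivative with respect to $r_*=\int dr/B$. We write $N=\Lambda+m^2r^2$. For $W_J=u(t,r)Z_J$ and $W_t=W_r=0$, Eq.~(\ref{W}) becomes
\begin{equation}\label{trans}
\ddot u-u''+B\left(m^2+\frac\Lambda{r^2}\right)u=0 .
\end{equation}

The remaining modes have $W_\alpha=w_\alpha Y$ and $W_J=\chi D_JY$, where $\alpha,\beta$ run over $t,r$. With $\mathcal F_{\alpha\beta}=\partial_\alpha w_\beta-\partial_\beta w_\alpha$ and the two-dimensional covariant derivative, they obey
\begin{equation}\label{grad}
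\nabla^\alpha(r^2\mathcal F_{\alpha\beta})+\Lambda\,\partial_\beta\chi=Nw_\beta,\qquad \nabla^\alpha(\partial_\alpha\chi-w_\alpha)=m^2\chi .
\end{equation}
Here $\Lambda\ge n>0$. In terms of the scalar $E=r^2\mathcal F_{tr}$, the first equation is
\begin{equation}\label{recon}
Nw_t=\Lambda\dot\chi-E',\qquad NBw_r=\Lambda\chi'-\dot E .
\end{equation}
We substitute this in the definition of $E$ and in the second of Eqs.~(\ref{grad}), and get
\begin{align}
\frac{\ddot E}N-\left(\frac{E'}N\right)'+\frac{B}{r^2}E+\Lambda\left(\frac1N\right)'\dot\chi&=0,\label{E}\\
\frac{m^2r^2}N\ddot\chi-\left(\frac{m^2r^2}N\chi'\right)'+m^2B\chi-\left(\frac1N\right)'\dot E&=0.\label{chi}
\end{align}
Conversely, every solution of this pair gives a solution of Eqs.~(\ref{grad}) through Eq.~(\ref{recon}).

Now take the time dependence $e^{-i\omega t}$, and set $f_1=N^{-1/2}$, $f_2=rN^{-1/2}$ and $\psi=(f_1E,\ m\sqrt\Lambda\,f_2\chi)^T$. The pair becomes
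\begin{equation}\label{master}
-\psi''+\begin{pmatrix}V_1&i\omega\,\mathcal C\\-i\omega\,\mathcal C&V_2\end{pmatrix}\psi=\omega^2\psi,\qquad V_k=\frac{BN}{r^2}+\frac{f_k''}{f_k},\qquad \mathcal C=\frac{2m\sqrt\Lambda\,B}N .
\end{equation}
Eqs.~(\ref{trans}) and (\ref{master}) are equivalent to the full field equation. The monopole enters them only through the values of $\Lambda$. Other forms of the neutral case can be found in \cite{rosa,fkks}. For real $\omega$ the potential in Eq.~(\ref{master}) is Hermitian, so $\operatorname{Im}\psi^\dagger\psi'$ is conserved. By Eq.~(\ref{recon}) this quantity equals $\operatorname{Im}[\bar w_tE+\Lambda\bar\chi(\chi'-Bw_r)]$, which is the radial charge flux up to normalization.

The tunneling probability follows from the argument of Damour and Ruffini \cite{damour}. Let $T_H>0$ and $\omega>0$. Every potential above is $B$ times a function analytic at $r_+$. Hence $r_+$ is a regular singular point with exponents $\pm i\omega/4\pi T_H$, which do not differ by an integer. In terms of the advanced time $t+r_*$, every outgoing solution is therefore exactly
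\begin{equation}
e^{-i\omega(t+r_*)}\,(r-r_+)^{i\omega/2\pi T_H}\times(\text{a function analytic at }r_+).
\end{equation}
The components of $W$ follow from these scalars by differential operators that are analytic in the ingoing chart. Continuation to $r<r_+$ through the lower half plane multiplies each of them by $e^{\omega/2T_H}$. Thus
\begin{equation}\label{Gamma}
\Gamma=e^{-\omega/T_H}
\end{equation}
in every channel, with no WKB corrections and no electrostatic shift of $\omega$. If the field has no growing mode, the usual quantization \cite{hawking,page} gives the number spectrum for each sign of the charge,
\begin{equation}\label{spec}
\frac{d^2\mathcal N}{dt\,d\omega}=\frac1{2\pi}\sum_j\frac{(2j+1)\,\mathcal T_j(\omega)}{e^{\omega/T_H}-1},\qquad\omega>m .
\end{equation}
Here $\mathcal T_j$ is the sum of the transmission probabilities of Eqs.~(\ref{trans}) and (\ref{master}). It contains one channel for $j=n-1$, two for $j=n$, and three for $j\ge n+1$.

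The lowest term of this sum can be evaluated. Put $\mu=mr_+$ and assume $n\le4\mu^2$, which Eq.~(\ref{mubound}) below shows to hold for every stable black hole with $n\geq1$. For $j=n-1$, Eq.~(\ref{trans}) is $u''+m^2Pu=0$, where
\begin{equation}
P=\frac{\omega^2}{m^2}-1+y\left[(1-c\zeta)^{-3/2}+\frac{n}{\mu^2}By\right]\ge y .
\end{equation}
So there is no barrier. For an equation $u''+k^2u=0$ with $k>0$ tending to positive limits, the transmission probability obeys $\mathcal T\ge\operatorname{sech}^2\mathcal I$, where $\mathcal I=\frac12\int|k^{-1/2}(k^{-1/2})''|\,dr_*$ \cite{visser}.

The square bracket in $P$ and its first two $y$ derivatives are bounded by absolute constants. Also $d/dr_*=-(By^2/r_+)\,d/dy$. Hence $P'=O(By^2/r_+)$ and $P''=O(By^3/r_+^2)$, and
\begin{equation}
\mathcal I=\frac1{2m}\int\left|\frac{5P'^2}{16P^{5/2}}-\frac{P''}{4P^{3/2}}\right|dr_*\le\frac{\text{const}}{\mu}\int_1^\infty y^{3/2}d\rho=O(\mu^{-1}).
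\end{equation}
Therefore $\mathcal T_{n-1}=1-O(\mu^{-2})$, uniformly for all $\omega>m$. Integration of Eq.~(\ref{spec}) gives the rate
\begin{equation}\label{rate}
\frac{d\mathcal N_{n-1}}{dt}=\frac{(2n-1)T_H}{2\pi}\,\ln\frac1{1-e^{-m/T_H}}\ \left[1-O\!\left(\frac1{m^2r_+^2}\right)\right],
\end{equation}
with an absolute constant in the error term.

\section{Instability of the emitted field}

By a growing mode we mean a solution with $\operatorname{Im}\omega>0$ whose amplitude, $u$ or $\psi$, is square integrable in $r_*$ together with its derivative. We call the black hole dynamically stable if Eq.~(\ref{W}) has no such mode.

Multiply Eq.~(\ref{E}) by $\dot{\bar E}$ and Eq.~(\ref{chi}) by $\Lambda\dot{\bar\chi}$, add, and take the real part. The coupling terms cancel, so the positive energy
\begin{equation}
\int\left[\frac{|\dot E|^2+|E'|^2}N+\frac{B|E|^2}{r^2}+\frac{\Lambda m^2r^2}N\big(|\dot\chi|^2+|\chi'|^2\big)+\Lambda m^2B|\chi|^2\right]dr_*
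\end{equation}
is conserved. This excludes growing modes of Eq.~(\ref{master}). The energy of Eq.~(\ref{trans}) excludes them when $\Lambda>0$. As in \cite{rw}, only the multiplet $j=n-1$ remains. In particular every black hole with $n=1/2$ is stable, and we assume $n\ge1$ from here on.

For this multiplet, $\omega^2$ is an eigenvalue of the self-adjoint operator $-d^2/dr_*^2+B(m^2-n/r^2)$, whose essential spectrum is $[0,\infty)$. Growing modes thus exist if and only if
\begin{equation}\label{Q}
Q[u]=\int_1^\infty\left[B\,u_\rho^2+(n\zeta-\delta)u^2\right]d\rho,\qquad \delta=n-m^2r_+^2,
\end{equation}
is negative for some real $u$ of compact support in $(1,\infty)$. Trial functions that decay at infinity but do not vanish at $\rho=1$ are also allowed. Indeed, the potential is integrable at $r_*=-\infty$, and a linear cutoff over a long interval of $r_*$ costs arbitrarily little.

For fixed $u$ and $q$, the form $Q[u]$ is continuous and increasing in $r_+$. It is nonnegative when $\delta\le0$. So there is a unique critical radius $r_c\ge r_0$ such that the black hole is stable precisely for $r_+\ge r_c$. A subscript $c$ will denote values at this radius.

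To prove stability we complete the square, as in the $S$-deformation method \cite{ishibashi}. For any locally Lipschitz function $g(\rho)$ and compactly supported $u$,
\begin{equation}\label{R}
Q[u]=\int_1^\infty\left[B\Big(u_\rho+\frac{gu}B\Big)^2+Ru^2\right]d\rho,\qquad R=n\zeta-\delta+g_\rho-\frac{g^2}B .
\end{equation}
It is enough to find $g$ with $R\ge0$. We will repeatedly use $\zeta_\rho=2y^3$ and $1-y^3\le3\zeta/2$.

First take $g=\zeta/6$. By Eq.~(\ref{low}), $g^2/B\le1/6$, so
\begin{equation}\label{sixth}
R\ge n\zeta-\delta+\frac{y^3}3-\frac16\ge\Big(n-\frac12\Big)\zeta+\frac16-\delta .
\end{equation}
Hence $\delta\le1/6$ implies stability. Now define
\begin{equation}
\nu^2=\frac{6n-1-12m^2q^2}4,\qquad\text{so that}\qquad \delta=\frac16+\frac23\nu^2-\frac{m^2q^2a}c .
\end{equation}
If $\nu^2\le0$, then $\delta\le1/6$ for every $r_+$, and all the black holes are stable.

For the converse, let $\nu>0$, put $L=\pi/\nu+2$, and suppose that $9na\le e^{-L}$. This includes the extremal case $a=0$. Then $c\ge1/4$ and $m^2q^2<n/2$, so $\delta\ge\frac16+\frac23\nu^2-2na>0$. We use $\xi=\zeta+3a$ as the variable and take $u$ supported in $\zeta\le1/3$, where $1\le y^{-3}\le2$. The second bound in Eq.~(\ref{up}) gives
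\begin{equation}
3Q=\int\left[6y^3B\,u_\zeta^2+\frac{3(n\zeta-\delta)}{2y^3}u^2\right]d\zeta\le\int\left[\xi^2u_\xi^2+\Big(3n\xi-\frac14-\nu^2\Big)u^2\right]d\xi .
\end{equation}
Put $\xi=e^{-\tau}/3n$, and choose $u=\xi^{-1/2}f(\tau)$ with $f=\sin(\pi\tau/L)$ for $0\le\tau\le L$ and $f=0$ elsewhere. Our assumption on $a$ places the support in $0\le\zeta\le1/3$. Using $f\le\pi\tau/L$ in the exponential term, we find
\begin{equation}
3Q\le\int_0^L\left[f_\tau^2+(e^{-\tau}-\nu^2)f^2\right]d\tau\le\frac L2\left[\frac{\pi^2(L+4)}{L^3}-\frac{\pi^2}{(L-2)^2}\right]<0 .
\end{equation}
The last step holds because $(L+4)(L-2)^2=L^3-12L+16<L^3$. Thus $r_c>r_0$, and
\begin{equation}\label{aclow}
na_c>\tfrac19\,e^{-\pi/\nu-2}.
\end{equation}

We have proved the main result. \emph{The extremal Bardeen black hole is dynamically stable if and only if}
\begin{equation}\label{main}
\boxed{\ n=\tfrac12\qquad\text{or}\qquad 12\,m^2q^2\ge6n-1 .\ }
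\end{equation}
\emph{If this condition holds, the black holes of every mass are stable. If it fails, there is a unique $r_c>r_0$ such that at least $2n-1$ growing modes exist for $r_0\le r_+<r_c$, and none exists for $r_+\ge r_c$.}

With $n=eq$, the condition is $12(m/e)^2n^2\ge6n-1$ for $n\geq1$, and it is most restrictive at $n=1$. So all allowed charges are stable if and only if $m^2\ge5e^2/12$. For lighter bosons the extremal black hole is unstable exactly when
\begin{equation}
\frac1e\le q<\frac{3e+\sqrt{9e^2-12m^2}}{12m^2}.
\end{equation}

Next we locate $r_c$ when $\nu>0$. For $a>0$ and $\delta>0$, take $g=\delta\zeta/2$. The first bound in Eq.~(\ref{low}) gives
\begin{equation}
R\ge\zeta\left(n-\frac{3\delta}2-\frac{\delta^2}{2a}\right),
\end{equation}
which is nonnegative if $\delta\le\sqrt{2na}-3a/2$. In the other direction, take $u=e^{-k(\rho-1)}$ with $k=\sqrt{2n/a}$. The third bound in Eq.~(\ref{up}) and $\zeta\le2(\rho-1)$ give
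\begin{equation}
\frac{Q[u]}{\int u^2d\rho}\le\frac{ak}2+\frac13+\frac nk-\delta=\sqrt{2na}+\frac13-\delta .
\end{equation}
The black hole is stable at $r_c$ and unstable just below it. Together with Eq.~(\ref{sixth}), this yields
\begin{equation}\label{rc}
\max\left\{\frac16,\ \sqrt{2na_c}-\frac{3a_c}2\right\}\ \le\ n-m^2r_c^2\ \le\ \sqrt{2na_c}+\frac13 .
\end{equation}
The two sides differ by less than $11/6$, for every charge and at every distance from extremality.

Stability also limits the emission. The trial function $u=\rho^{-3/2}$ and the bound $B\le1-y$ give $Q\le9/80+\mu^2/2-n/4$. So a stable black hole has
\begin{equation}\label{mubound}
m^2r_+^2\ge\frac n2-\frac9{40}>\frac n4 .
\end{equation}
Since $T_H<1/4\pi r_+$ and $\omega\geq m$, Eq.~(\ref{Gamma}) implies
\begin{equation}\label{Gbound}
\Gamma<e^{-2\pi\sqrt n}
\end{equation}
for every boson emitted by a stable black hole with $n\ge1$. A black hole hot enough to emit these bosons freely has already become unstable.

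Close to the threshold, Eq.~(\ref{aclow}) has a matching upper bound. Let $0<\nu\le1/5$ and $a>0$, and suppose that
\begin{equation}\label{hyp}
\ln\left(1+\frac1{na}\right)\le\frac\pi\nu-12 .
\end{equation}
Put $\ell=\ln(1+\zeta/a)$ and $b=\zeta/(\zeta+a)$. Let $z(\ell)$ solve $z_\ell=z^2+\nu^2$ with $z(0)=-1/8$ until it reaches $1/4$, and keep $z=1/4$ afterwards. This value is reached at
\begin{equation}
\ell=\frac1\nu\left(\arctan\frac1{8\nu}+\arctan\frac1{4\nu}\right)\ge\frac\pi\nu-12 .
\end{equation}
By Eq.~(\ref{hyp}), $z$ is therefore constant only where $\zeta\ge1/n$. We choose $g=\zeta(\frac12+z)/3$. The second bound in Eq.~(\ref{low}) and $\delta\le\frac16+\frac23\nu^2$ give
\begin{equation}
\frac32R\ge\frac32n\zeta-\frac14-\nu^2+y^3\Big(\frac12+z+bz_\ell\Big)-b\Big(\frac12+z\Big)^2 .
\end{equation}
Where $z<1/4$, the factor multiplying $y^3$ lies between $0$ and $1$, so
\begin{equation}
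\frac32R\ge\frac32(n-1)\zeta+b\,(z_\ell-z^2-\nu^2)+(1-b)\Big(z+\frac14-\nu^2\Big)\ge0 .
\end{equation}
Where $z=1/4$, we have $\frac32R\ge\frac38n\zeta-\frac1{16}-\nu^2>0$. Thus Eq.~(\ref{hyp}) implies stability.

It follows that Eq.~(\ref{hyp}) fails for $r_0<r_+<r_c$. By continuity $1/na_c\ge e^{\pi/\nu-12}-1\ge e^{\pi/\nu-13}$. Combining this with Eq.~(\ref{aclow}), we find that the Hawking temperature $T_c$ at the onset of the instability obeys
\begin{equation}\label{BKT}
-5<\ln(4\pi n\,r_cT_c)+\frac\pi\nu\le13,\qquad 0<\nu\le\frac15 .
\end{equation}
Scaling of the form $e^{-\pi/\nu}$ is known from other systems in which a Breitenlohner--Freedman bound is crossed \cite{kaplan,iqbal}. Eq.~(\ref{BKT}) establishes it here with constants independent of $n$, $m$ and $q$.

The threshold can be found in the same way for other metrics, because Eqs.~(\ref{trans}), (\ref{master}) and (\ref{Q}) hold for any $B$. Consider the regular class of \cite{maluf},
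\begin{equation}
B=1-\frac{2Mr^2}{(r^\gamma+q^\gamma)^{3/\gamma}},\qquad 1\le\gamma\le3,
\end{equation}
where $\gamma=3$ is the Hayward black hole and the extremal radius is $r_0=2^{1/\gamma}q$. We have $B=1-y[(1+s)/(1+sy^\gamma)]^{3/\gamma}$ with $s=(q/r_+)^\gamma$. This again increases with $r_+$, so only the extremal case needs to be examined.

There, with $Z=1-y^\gamma$, one has $(1-B)^\gamma=(1-Z)/(1-Z/3)^3\le1-Z^2/3$. Bernoulli's inequality then gives $B\ge Z^2/3\gamma$. The choice $g=Z/6$ and the inequality $1-y^{\gamma+1}\le(\gamma+1)\zeta/2$ lead to
\begin{equation}
R\ge\Big(n-\frac{\gamma(\gamma+1)}{12}\Big)\zeta+\frac\gamma{12}-\delta .
\end{equation}
For the Reissner--Nordstr\"om black hole, $B=(1-y)(1-yr_0^2/r_+^2)$ also increases with $r_+$. At extremality the choice $g=(1-y)/2$ gives $R=(n-\frac12)\zeta+\frac14-\delta$.

In both cases the extremal metric has $B\sim B_0(\rho-1)^2$ near the horizon, with $B_0=\gamma/3$ and $B_0=1$ respectively. We have just shown stability for $\delta\le B_0/4$. For the converse, take $u=(\rho-1)^{-1/2}\sin(\pi\tau/L)$ with $\rho-1=\varepsilon e^{-\tau}$ and $0\le\tau\le L$. As $\varepsilon\to0$,
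\[
Q\to\frac L2\left[B_0\Big(\frac14+\frac{\pi^2}{L^2}\Big)-\delta\right],
\]
which is negative for large $L$ if $\delta>B_0/4$. Hence, for $n\ge1$, the black holes of every mass are stable if and only if
\begin{equation}\label{general}
m^2r_0^2\ge n-\frac\gamma{12}\quad\text{(regular class)},\qquad m^2r_0^2\ge n-\frac14\quad\text{(Reissner--Nordstr\"om)}.
\end{equation}
The second condition decides, for gyromagnetic ratio two, the near-extremal case left open in \cite{rw}.

\section{Thermodynamics to all orders in GUP}

We return to the Bardeen black hole and adopt the prescription of \cite{anacleto,maluf,merriam}. It rescales the energy in the tunneling probability by a factor $G$, and leaves the metric and the field equation unchanged. The factor is $G=2\Delta x\Delta p$, evaluated on the saturated relation
\begin{equation}
\Delta x\,\Delta p=\tfrac12\left(1-\lambda\Delta p+\lambda^2\Delta p^2\right),\qquad\Delta x=2r_+ ,
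\end{equation}
with $\lambda\ge0$. The normalization is chosen to reproduce the series of \cite{merriam}. Instead of expanding, we put $p=\lambda\Delta p$. On the branch that connects to the Heisenberg relation,
\begin{equation}\label{param}
G=1-p+p^2,\qquad r_+=\frac{\lambda G}{4p},\qquad0<p\le1 .
\end{equation}
The allowed radii are $r_+\ge r_{\min}=\max\{\sqrt2\,q,\lambda/4\}$. Elimination of $p$ gives
\begin{equation}
T_{\rm GUP}=\frac{T_H}G=T_H\,\frac{4r_++\lambda+\sqrt{(4r_+-\lambda)(4r_++3\lambda)}}{8r_+}.
\end{equation}
The expansion $G=1-\lambda/4r_++\lambda^2/8r_+^2+\dots$ returns the temperature of \cite{merriam}. The entropy is defined there by $dS=2\pi r_+G\,dr_+$. With Eq.~(\ref{param}) it integrates to
\begin{equation}
S_{\rm GUP}=\frac{\pi\lambda^2}8\left(\frac1{2p^2}-\frac2p-2\ln p+p^2-\frac{2p^3}3+\frac{p^4}4\right)+\text{const},
\end{equation}
whose leading terms are $\pi r_+^2-\pi\lambda r_+/2+(\pi\lambda^2/4)\ln r_+$.

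For the heat capacity we write $d\ln T_{\rm GUP}/d\ln r_+=\sigma-\eta$, where
\begin{equation}
\sigma=\frac{d\ln a}{d\ln r_+}=\frac{6q^2r_+^2}{(r_+^2-2q^2)(r_+^2+q^2)},\qquad \eta=1+\frac{d\ln G}{d\ln r_+}=1+\frac{p(1-2p)}{1-p^2}.
\end{equation}
Then Eq.~(\ref{MT}) gives
\begin{equation}
C_{\rm GUP}=\frac{\partial M}{\partial T_{\rm GUP}}\bigg|_q=\frac{4\pi r_+MG}{\sigma-\eta}.
\end{equation}
The alternative definition $T\,\partial S/\partial T$ of \cite{maluf} has the same sign and the same poles.

The function $\sigma-\eta$ tends to $+\infty$ as $r_+\to r_{\min}$ and to $-1$ at infinity, so it has a zero. To show that the zero is unique, we compute
\begin{equation}
\frac{d\ln\sigma}{d\ln r_+}=-2-\frac{4q^2}{r_+^2-2q^2}+\frac{2q^2}{r_+^2+q^2}<-2,\qquad \frac{d\eta}{d\ln r_+}=-\frac{pG(1-4p+p^2)}{(1-p^2)^3}.
\end{equation}
If $p\ge2-\sqrt3$, then $\eta$ is nondecreasing in $r_+$ while $\sigma$ decreases. If $p<2-\sqrt3$, then $\eta\geq1$ and $d\eta/d\ln r_+\geq-p/(1-p^2)^3>-1$, while at a zero $d\sigma/d\ln r_+<-2\eta\leq-2$. So $\sigma-\eta$ has a negative derivative at each of its zeros, and there can be only one. We call it $r_D$.

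The same proof covers the truncated factor $G=1-v+2v^2$ of \cite{merriam}, where $v=\lambda/4r_+$. In that case $\eta=(1-2v^2)/G$ and $d\eta/d\ln r_+=-v(1-8v+2v^2)/G^2$. Where $\eta>0$, this derivative is negative only for $v<1/7$, and there $\eta>1$ and the derivative exceeds $-1$.

For the exact factor we can also locate $r_D$. The maximum of $\eta$ is $2-\sqrt3/2$, which is less than the value $52/45$ taken by $\sigma$ at $r_+^2=13q^2/2$. Moreover, $\eta\ge1$ for $r_+\ge3\lambda/8$, and $\sigma<1$ for $r_+^2>(7+\sqrt{57})q^2/2$. Hence
\begin{equation}\label{rD}
\sqrt{\frac{13}2}\;q<r_D\le\max\left\{\sqrt{\frac{7+\sqrt{57}}2}\;q,\ \frac{3\lambda}8\right\}.
\end{equation}

Thus, \emph{for every $q>0$ and $\lambda\ge0$, the heat capacity is positive for $r_{\min}<r_+<r_D$, diverges at $r_D$, and is negative for $r_+>r_D$.} The pole is a second-order transition in the sense of Davies \cite{davies}. The temperature is strictly increasing on the positive branch. No two locally stable black holes can then coexist, so there is no first-order transition between them. The sign change at $r_+=\sqrt2\,q$, interpreted as such a transition in \cite{merriam}, is the extremal endpoint, and smaller radii describe inner horizons. For $\lambda\le4\sqrt2\,q$ the remnant is the extremal black hole, whatever the value of $\lambda$. For larger $\lambda$ the branch ends at $r_+=\lambda/4$, with positive temperature and zero heat capacity.

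We can now combine the two kinds of stability. \emph{A Bardeen black hole has positive heat capacity and no growing vector mode if and only if}
\begin{equation}
r_{\min}<r_+<r_D\qquad\text{and}\qquad r_+\ge r_c .
\end{equation}
For $n=1/2$ the second condition is automatic. For $n\ge1$, Section (4) gives the following statements.
\begin{enumerate}
\item If $12m^2q^2\ge6n-1$, the whole branch of positive heat capacity and its remnant are dynamically stable. For $\lambda\le4\sqrt2\,q$ this condition is also necessary.
\item If $m^2r_D^2>n-1/6$, at least the part of the branch next to $r_D$ is dynamically stable.
\item If $m^2r_D^2\le n/4$, the whole branch and its remnant are dynamically unstable, and no black hole is stable in both senses.
\end{enumerate}
By Eq.~(\ref{rc}), the branch loses its last stable member at $m^2r_D^2=n-\sqrt{2n\,a(r_D)}+O(1)$.

As an illustration, let $n=eq$ with $e^2=1/137$, let $m=6.6\times10^{-18}$ be the $W$ mass, and let $\lambda\le10^{10}$ as in \cite{maluf,merriam}. By Eq.~(\ref{rD}), the third case then holds for all charges in the range $1/e\le q\le6\times10^{31}$.

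\section{Concluding remarks}

We have replaced the WKB treatment of charged vector bosons on the Bardeen background by exact radial equations that include the monopole coupling. They confirm the Hawking temperature, and they give the emission spectrum (\ref{spec}) and the rate (\ref{rate}) in the lowest multiplet. They also show that the emitted field can destabilize the black hole. The extremal black hole is stable exactly when $n=1/2$ or $12m^2q^2\ge6n-1$. Otherwise the instability sets in at a unique radius, which obeys Eqs.~(\ref{rc}) and (\ref{BKT}). With the GUP kept to all orders there is a single branch of positive heat capacity, and for light bosons it lies entirely inside the unstable region. A positive heat capacity is therefore not enough to establish a stable Bardeen remnant.

These conclusions concern linear $W$ perturbations of the exterior, with the coupling of Eq.~(\ref{W}), and the GUP enters only as a thermodynamic prescription. Gravitational and electromagnetic perturbations are a separate question, studied for the exterior in \cite{moreno} and for the core in \cite{defelice}. We have not determined the nonlinear endpoint of the instability. The Reissner--Nordstr\"om case \cite{lnw,maldacena,gervalle} suggests a black hole with vector hair.

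\end{document}
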